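\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\KM}{X_{\mathrm{KM}}}

\title[K3-surfaces with $C_3\ltimes C_7$-symmetry]
{K3-surfaces with $C_3\ltimes C_7$-symmetry:\\
Classification by a single fixed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

If an antisymplectic involution $\sigma$ of a K3-surface $X$ has fixed
points, then $X$ is a double cover of the rational surface $Y=X/\sigma$,
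and the centralizer of $\sigma$ acts on $Y$. Frantzen and Huckleberry
\cite{FH} took this as the starting point for classifying the cases in
which $\sigma$ commutes with a symplectic action of the nonabelian group
$H=C_3\ltimes C_7$ of order $21$ (see also \cite[Theorem 5.4]{F1}). Their
method is equivariant Mori-reduction. They exclude rational branch curves
by analyzing configurations of contracted curves, go through the del Pezzo
surfaces degree by degree, and use Mukai's classification of symplectic
groups \cite{M} to decide when two actions are equivalent. Mori-reduction
is applied to larger groups in \cite{F2}. A different approach to finite
groups acting on K3-surfaces is by lattice theory, as in \cite{OZ} and in
the computer-aided classification up to deformation in \cite{BH}.

The purpose of this note is to give a short proof of the theorem of
Frantzen and Huckleberry which needs none of these tools. We look at only
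one component $R$ of the fixed point set of $\sigma$. Its genus $g$ is
congruent to $3$ modulo $7$. If $g\ge 10$, then the Hodge index theorem
forces $Y=\PP_2$. If $g=3$, then the linear system $|R|$ embeds $X$ as a
quartic whose equation can be read off. The question of whether $\sigma$
fixes further curves, which is the hardest point in \cite{FH}, does not
arise.

\subsection{Notation}\label{notation}
Let
\[
H=\langle h,\tau \mid h^7=\tau^3=1,\ \tau h\tau^{-1}=h^2\rangle ,
\qquad G=\langle\sigma\rangle\times H,\qquad \sigma^2=1 .
\]
By a \emph{$G$-surface} we mean a K3-surface $X$ with an effective
holomorphic action $\alpha$ of $G$ such that $H$ preserves the holomorphic
$2$-form $\omega$ and $\sigma^*\omega=-\omega$. As in \cite{FH}, two
$G$-surfaces are \emph{equivalent} if there are a biholomorphic map
$\varphi:X_1\to X_2$ and $\psi\in\mathrm{Aut}(G)$ with
$\alpha_2(a)\circ\varphi=\varphi\circ\alpha_1(\psi(a))$ for all $a\in G$.
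The set of equivalence classes is denoted by $\mathcal M$.

Put $\lambda=e^{2\pi i/7}$ and $\zeta=e^{2\pi i/3}$. The \emph{standard
representation} $H\subset\SL_3(\CC)$ is given by
\[
h(z_0,z_1,z_2)=(\lambda z_0,\lambda^2z_1,\lambda^4z_2),\qquad
\tau(z_0,z_1,z_2)=(z_1,z_2,z_0).
\]

\subsection{Statement of results}
The polynomials
\[
Q=z_0z_1^3+z_1z_2^3+z_2z_0^3,\qquad
f_t=z_0^5z_1+z_1^5z_2+z_2^5z_0-t\,z_0^2z_1^2z_2^2\quad(t\in\CC)
\]
are $H$-invariant. Let $\Sigma$ be the family of sextics
$D_t=\{f_t=0\}\subset\PP_2$, $t\in\CC$. The group $\Gamma\cong C_3$
generated by $\gamma=\mathrm{diag}(1,\zeta,\zeta^2)$ acts on $\Sigma$ by
$\gamma(D_t)=D_{\zeta t}$, so that $t^3$ is a coordinate on
$\Sigma/\Gamma$. We write $X_t$ for the minimal desingularization of the
double plane $\{w^2=f_t(z)\}$, and
\[
\KM=\{w^4=Q(z)\}\subset\PP_3
\]
for the Klein-Mukai-surface. On all of these surfaces $H$ acts on $z$ by
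the standard representation and fixes $w$, while $\sigma$ changes the sign
of $w$.

\begin{mainthm}[Frantzen--Huckleberry]\label{main}
Every $X_t$ is a $G$-surface, and $D_t\mapsto X_t$ induces a bijection
$\Sigma/\Gamma\to\mathcal M$. The $\Gamma$-orbits in $\Sigma$ are exactly
the classes of projectively equivalent curves. There is a single singular
class, given by $t^3=27$, and the corresponding $G$-surface is $\KM$.
\end{mainthm}

\subsection{The case of $L_2(7)$}
The simple group $L_2(7)$ contains $H$. The second theorem of \cite{FH}
follows from the first together with Klein's description of the invariants
of this group.

\begin{mainthm}[Frantzen--Huckleberry]\label{second}
There are exactly two classes in $\mathcal M$ for which $\sigma$ commutes
with an effective action of $L_2(7)$. They are represented by $\KM$ and by
$X_5$, the double plane branched along the Hessian of Klein's quartic
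$\{Q=0\}$.
\end{mainthm}

Several ingredients of our proof have predecessors. The invariant
polynomials, and the observation that $H$ permutes the fixed points of $h$
transitively, are taken from \cite{FH}. The Hodge index theorem was applied
to the translates of a ruling of $X/\sigma$ by Xiao
\cite[Lemmas 7 and 8]{X}, who bounded $K_Y^2$ in order to study
nonsymplectic automorphisms of high order. Proposition \ref{rulings} is a
variant of his argument in which $K_Y$ is replaced by one branch curve, and
can be viewed as a case of the Castelnuovo--Severi inequality. The use of
$|R|$ is standard in the theory of projective models \cite{SD}, and Oguiso
and Zhang \cite{OZ} also reach $\KM$ through an invariant polarization of
degree four, which they find by lattice theory. For the automorphism groups
of smooth plane sextics, including the smooth $D_t$, see \cite{BB}.

In \S\ref{general} we list the facts that we quote and prove two statements
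which do not involve $H$. The theorems are proved in
\S\ref{classification}.

\section{General tools}\label{general}

\subsection{Background}
Apart from textbook material on curves and surfaces, the proof of Theorem
\ref{main} uses the following three facts.
\begin{enumerate}
\item[(A)] A symplectic automorphism of order seven of a K3-surface has
exactly three fixed points \cite[\S5]{N}.
\item[(B)] Let $\sigma$ be an antisymplectic involution of a K3-surface $X$
with $\Fix(\sigma)\neq\emptyset$. Then $\Fix(\sigma)$ is a disjoint union
of smooth curves, $Y=X/\sigma$ is a smooth projective rational surface, and
$\pi:X\to Y$ is the double cover branched along a smooth curve
$B\in|-2K_Y|$ \cite[Chapter 2]{AN}.
\item[(C)] A smooth projective rational surface other than $\PP_2$ admits a
birational morphism onto a Hirzebruch surface \cite[Chapter V]{B}. In
particular it has a \emph{ruling}, i.e., a morphism onto $\PP_1$ with
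general fiber $\PP_1$.
\end{enumerate}

\subsection{Rulings and the genus of a fixed curve}

\begin{proposition}\label{rulings}
In the situation of \textup{(B)}, suppose that $\Fix(\sigma)$ has a
component $R$ of genus $g\ge10$. Then any two rulings of $Y$ have the same
fibers.
\end{proposition}

\begin{proof}
Let $B_0=\pi(R)$. From $\pi^*B_0=2R$ and $R^2=2g-2$ we obtain
$B_0^2=4(g-1)\ge 36$. A fiber $F$ of a ruling is nef and satisfies $F^2=0$
and $K_Y\cdot F=-2$. Hence $0\le B_0\cdot F\le B\cdot F=4$. If $F'$ is a
fiber of a second ruling, then the Hodge index theorem gives
\[
72\,(F\cdot F')\le B_0^2\,(F+F')^2\le\big(B_0\cdot(F+F')\big)^2\le 64 .
\]
Thus $F\cdot F'=0$, and each ruling contracts the fibers of the other.
\end{proof}

\subsection{Double planes}\label{planes}
Let $f$ be a sextic form defining a reduced curve with at most nodes, and
let $X_f$ be the minimal desingularization of
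$\{w^2=f(z)\}\subset\PP(1,1,1,3)$. Recall that $X_f$ is a K3-surface with
$2$-form
\[
\omega=(z_0\,dz_1\wedge dz_2+z_1\,dz_2\wedge dz_0+z_2\,dz_0\wedge dz_1)/w .
\]
The involution $\sigma:w\mapsto-w$ is antisymplectic, and $X_f/\sigma$ is
the blow up of $\PP_2$ in the nodes. If $Y=\PP_2$ in (B), then $B$ is a
smooth sextic $\{f=0\}$ and $X=X_f$.

\begin{lemma}\label{lift}
Let $a\in\SL_3(\CC)$ stabilize the curve $\{f=0\}$. Then $a$ has a
symplectic lift to $X_f$ if and only if $f\circ a=f$. In this case the only
such lift is $(z,w)\mapsto(az,w)$.
\end{lemma}

\begin{proof}
Write $f\circ a=c^2f$. The two lifts are $(z,w)\mapsto(az,\pm cw)$. Since
$\det a=1$, they multiply $\omega$ by $\pm c^{-1}$.
\end{proof}

\section{The classification}\label{classification}

\subsection{Representations and invariants of $H$}
Note that $h=\tau h\tau^{-1}h^{-1}$ is a commutator and lies in every
nontrivial normal subgroup of $H$. So an action of $H$ is effective as soon
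as $h$ acts nontrivially.

\begin{lemma}\label{group}
\textup{(i)} In every action of $H$ on $\PP_1$, and in every
$2$-dimensional representation of $H$, the element $h$ acts trivially.

\textup{(ii)} Up to a choice of coordinates and an automorphism of $H$,
every faithful $3$-dimensional representation of $H$, and every effective
action of $H$ on $\PP_2$, is the standard one.
\end{lemma}

\begin{proof}
If $h$ acts nontrivially on $\PP_1$, then $H$ permutes its two fixed points
and, having odd order, fixes both. Thus $H$ acts through the abelian group
$\CC^*$, which is impossible because $h$ is a commutator.

In a linear representation the spectrum of $h$ is stable under squaring. If
$h$ acts nontrivially, the spectrum therefore contains
$\{\lambda,\lambda^2,\lambda^4\}$, possibly after applying the automorphism
$h\mapsto h^{-1}$, $\tau\mapsto\tau$. This excludes dimension two. In
dimension three, choose $e\ne0$ with $he=\lambda e$. In the basis
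$e,\tau^{-1}e,\tau^{-2}e$ the representation is the standard one.

Finally let $H\subset\PGL_3(\CC)$. Every element of order seven has a
unique lift of order seven to $\SL_3(\CC)$. Lift $h$ in this way, and lift
$\tau$ to a matrix of order three. By uniqueness the lifts satisfy
$\tau h\tau^{-1}=h^2$, so the action comes from a linear representation.
\end{proof}

The monomial $z_0^iz_1^jz_2^k$ is $h$-invariant exactly when $7$ divides
$i+2j+4k$. There is no such monomial of degree two. Those of degree four
are the three terms of $Q$, and those of degree six are
\[
m_0=z_0^5z_1,\quad m_1=z_1^5z_2,\quad m_2=z_2^5z_0,\quad
m=z_0^2z_1^2z_2^2 .
\]
Hence the $H$-invariant quartic forms are the multiples of $Q$, and the
$H$-invariant sextic forms are the multiples of $m$ and of the
$f_t=m_0+m_1+m_2-tm$. We will use the relation $m_0m_1m_2=m^3$.

\subsection{The fixed curve}
In this subsection and the next, $X$ is a $G$-surface and $Y=X/\sigma$.

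\begin{lemma}\label{curve}
The set $\Fix(\sigma)$ has an $H$-invariant component $R$ on which $H$ acts
effectively and whose genus satisfies $g\equiv3\pmod 7$.
\end{lemma}

\begin{proof}
The group $G$ permutes the three fixed points of $h$, so $\sigma$ fixes one
of them, say $p$. If $\tau$ fixed $p$, then $H$ would act faithfully on
$T_pX$, contrary to Lemma \ref{group}. Thus the three points are
$p,\tau p,\tau^2p$, and they all lie in $\Fix(\sigma)$.

Let $R$ be the component of $\Fix(\sigma)$ through $p$. It is
$h$-invariant. If $\tau R\ne R$, then $R,\tau R,\tau^2R$ are disjoint and
$p$ is the only fixed point of $h$ on $R$. But a cyclic cover of a compact
Riemann surface cannot have exactly one branch point, since a loop around
that point is a product of commutators in the fundamental group of its
complement. Hence $R$ is $H$-invariant and contains all three points. If
$g'$ is the genus of $R/\langle h\rangle$, the Riemann--Hurwitz formula
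reads $2g-2=7(2g'-2)+3\cdot6$, i.e., $g=7g'+3$.
\end{proof}

\begin{proposition}\label{dichotomy}
Either $Y\cong\PP_2$ or $g=3$.
\end{proposition}

\begin{proof}
Otherwise $g\ge10$ and $Y$ has a ruling $\rho:Y\to\PP_1$. By Proposition
\ref{rulings}, the rulings $\rho\circ a$ with $a\in H$ all have the same
fibers, so $H$ acts on the base. By Lemma \ref{group}, $h$ acts trivially
there. It therefore has a fixed point in each smooth fiber of $\rho$. Since
its order is odd, $h$ also fixes the one or two points of $X$ above each of
these. This contradicts (A).
\end{proof}

\subsection{Genus three and Klein's quartic}

\begin{proposition}\label{three}
If $g=3$, then $X$ is equivalent to $\KM$.
\end{proposition}

\begin{proof}
If $R$ were hyperelliptic, then $H$, having odd order, would act
effectively on the quotient $\PP_1$ by the hyperelliptic involution. So the
canonical map embeds $R$ as a smooth plane quartic.

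The group $G$ acts on the space $W=H^0(X,\mathcal O_X(R))$ of meromorphic
functions with at most a simple pole along $R$. Since
$H^1(X,\mathcal O_X)=0$, the map $u\mapsto\mathrm{Res}_R(u\omega)$ gives an
exact sequence of $H$-modules
\[
0\to\CC\to W\to H^0(R,K_R)\to0 .
\]
Since $\sigma$ fixes $R$ pointwise and reverses the sign of $\omega$, it
acts by $-1$ on $W/\CC$. Thus $W=\CC\oplus W^-$, where the
$(-1)$-eigenspace $W^-\cong H^0(R,K_R)$ is a faithful $3$-dimensional
representation of $H$. The sequence also shows that $|R|$ has no base
points. We obtain an equivariant morphism $\varphi:X\to\PP_3$. By Lemma
\ref{group} we may choose coordinates $[w:z_0:z_1:z_2]$, with $w$
corresponding to the constant function, such that $\sigma$ changes the sign
of $w$, while $H$ fixes $w$ and acts on $z$ by the standard representation.
The restriction of $\varphi$ to $R$ is the canonical embedding into the
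plane $\{w=0\}$.

Since $R^2=4$, the image $S=\varphi(X)$ is a surface with
$\deg\varphi\cdot\deg S=4$. Its section by $\{w=0\}$ contains a quartic
curve. Hence $\deg S=4$ and $\varphi$ is birational. The equation $\Phi$ of
$S$ is an eigenvector of $G$, and $\Phi(0,z)\neq0$ defines the smooth curve
$\varphi(R)$. So $\Phi$ is even in $w$:
\[
\Phi=c\,w^4+q_2(z)\,w^2+q_4(z).
\]
As $h$ is a commutator, it fixes $\Phi$ and therefore $q_2$. Thus $q_2=0$.
Moreover $c\ne0$, because a cone is not birational to a K3-surface. Since
$H$ fixes the term $cw^4$, it fixes $\Phi$, and consequently $q_4$ is a
nonzero multiple of $Q$. After rescaling $w$ we have $S=\KM$ with the
action described in \S\ref{intro}. This surface is smooth and $X$ contains
no $(-1)$-curves, so $\varphi$ is an isomorphism.
\end{proof}

\subsection{The invariant sextics and their equivalence}

\begin{lemma}\label{nodes}
If $t^3\ne27$, then $D_t$ is smooth. If $t^3=27$, then its singularities
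are exactly seven nodes.
\end{lemma}

\begin{proof}
The curve $D_t$ meets the triangle $\{z_0z_1z_2=0\}$ only in the three
vertices. It is smooth there, since $\partial f_t/\partial z_1=1$ at
$(1,0,0)$ and $\tau$ permutes the vertices. On the complement of the
triangle set $z_2=1$ and
\[
u=m_0/m=z_0^3z_1^{-1},\qquad v=m_1/m=z_0^{-2}z_1^3 .
\]
The matrix of exponents has determinant $7$, so $(u,v)$ is an unramified
cover of $(\CC^*)^2$ of degree seven. In these terms the equation of $D_t$
is
\[
u+v+\frac1{uv}=t .
\]
The critical points of the left-hand side are the three points
$u=v=\zeta^k$. They are nondegenerate, the Hessian determinant being
$3(uv)^{-4}$, and the critical values are $3\zeta^k$.
\end{proof}

\begin{proposition}\label{equivalence}
The curves $D_s$ and $D_t$ are projectively equivalent if and only if
$s^3=t^3$.
\end{proposition}

\begin{proof}
One direction follows from $f_{\zeta t}\circ\gamma=\zeta f_t$. For the
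other, let $T(D_s)=D_t$ with $T\in\PGL_3(\CC)$. By Lemma \ref{nodes} we may
assume that both curves are smooth, hence of genus $10$.

The stabilizer $A$ of $D_t$ in $\PGL_3(\CC)$ acts effectively on $D_t$ and
is therefore finite. We claim that $\langle h\rangle$ is a Sylow subgroup
of $A$. If not, $h$ lies in a subgroup of order $49$. This subgroup is
abelian, so it permutes the three vertices, which are the fixed points of
$h$, and hence fixes each of them. The Riemann--Hurwitz formula for its
action on $D_t$ then gives $18\ge-2\cdot49+3\cdot48=46$, which is absurd.

After composing $T$ with an element of $A$ we may thus assume that $T$
normalizes $\langle h\rangle$. It then permutes the vertices and is given
by a monomial matrix. So $m\circ T=\mu m$ and $f_t\circ T=cf_s$ with
$\mu,c\in\CC^*$. Comparing terms, we see that $t\mu=cs$ and that the
$m_i\circ T$ are the $cm_j$ in some order. Now $m_0m_1m_2=m^3$ yields
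$c^3=\mu^3$, and therefore $s^3=t^3$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
By Lemmas \ref{nodes} and \ref{lift}, every $X_t$ is a $G$-surface. The map
$(z,w)\mapsto(\gamma z,\zeta^2w)$ induces an isomorphism
$X_t\to X_{\zeta t}$. It is $G$-equivariant, because $\gamma$ commutes with
$h$, $\tau\gamma\tau^{-1}=\zeta\gamma$, and $(\zeta z,w)=(z,w)$ in
$\PP(1,1,1,3)$. Hence the map $\Sigma/\Gamma\to\mathcal M$ is well defined.

By Propositions \ref{dichotomy} and \ref{three}, every $G$-surface with
$X/\sigma\not\cong\PP_2$ is equivalent to $\KM$. This applies in particular
to $X_t$ for $t^3=27$, whose quotient is the blow up of $\PP_2$ in seven
points. So the singular class corresponds to $\KM$.

Now let $X/\sigma\cong\PP_2$. Then $X=X_f$ for a smooth sextic $f$, and by
Lemma \ref{group} we may assume that $H$ acts on $\PP_2$ in the standard
way. By Lemma \ref{lift}, the form $f$ is $H$-invariant and $H$ acts on $X$
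by $(z,w)\mapsto(az,w)$. Since $f$ is not a multiple of $m$, it is a
multiple of some $f_t$, and $X$ is equivalent to $X_t$. This proves
surjectivity.

Finally, $\sigma$ is the only involution in $G$. An equivalence
$X_s\to X_t$ therefore descends to an isomorphism of the quotients by
$\sigma$ which respects the branch curves. If the quotients are not
$\PP_2$, then $s^3=t^3=27$. If they are, then $s^3=t^3$ by Proposition
\ref{equivalence}. This proves injectivity. The remaining assertions about
$\Sigma$ are Lemma \ref{nodes} and Proposition \ref{equivalence}. \qed

\begin{remark}
The further geometric information in \cite{FH} is now a consequence. On
$\KM$ the fixed point set of $\sigma$ is Klein's quartic $\{w=0\}$. Hence
$\Fix(\sigma)$ is connected for every $G$-surface, and the nodal sextic
$D_3$ is irreducible with Klein's quartic as its normalization. The blow up
of $\PP_2$ in the nodes of $D_3$ is $\KM/\sigma$, the double plane branched
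along $\{Q=0\}$.
\end{remark}

\subsection{Actions of $L_2(7)$}
We use the following classical facts (\cite{K}; see also \cite[\S1]{E}).
The standard representation of $H$ extends to Klein's representation
$L_2(7)\subset\SL_3(\CC)$. Every subgroup of $\PGL_3(\CC)$ isomorphic to
$L_2(7)$ is conjugate to the image of this representation. Its invariants
of degree four and six are spanned by $Q$ and by the Hessian $f_5$ of $Q$,
respectively.

\begin{proof}[Proof of Theorem \ref{second}]
Klein's representation defines actions on $\KM$ and $X_5$ which commute
with $\sigma$. They are symplectic because $L_2(7)$ is perfect, and the two
$G$-surfaces are inequivalent by Theorem \ref{main}. Conversely, suppose
that $t^3\neq27$ and that an effective action of $L_2(7)$ on $X_t$ commutes
with $\sigma$. Being simple, the group acts effectively on
$X_t/\sigma=\PP_2$, where it stabilizes $D_t$. In suitable coordinates it
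acts by Klein's representation and, being perfect, fixes the equation of
this curve. So $D_t$ is projectively equivalent to $D_5$, and $X_t$ is
equivalent to $X_5$ by Theorem \ref{main}.
\end{proof}

\end{document}
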